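\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gb}{\mathfrak b}
\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Riesz basis criterion]
{A short proof of the Riesz basis criterion\\ for indefinite Sturm-Liouville problems\\ with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


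\subjclass{Primary 34B09; Secondary 34B24, 34L10, 47B50}

\keywords{indefinite weight, Riesz basis, turning point, positively increasing function}

\begin{abstract}
\'Curgus, Fleige and Kostenko determined when the root functions of $-f''+qf=\lambda rf$, with arbitrary self-adjoint boundary conditions, contain a Riesz basis, assuming that $r$ is locally odd-dominated at its turning points and locally odd at the boundary. We give a short direct proof of their theorem. It uses no interpolation spaces, no criteria for regular critical points and no cited asymptotics of Weyl functions. The same argument handles the turning points and the boundary. Since it needs no symmetry, it gives a necessary and sufficient condition for every integrable weight with finitely many turning points.
\end{abstract}

\maketitle

\section{Introduction}

Let $[a,b]$ be a compact interval and let $q,r\in L^1[a,b]$ be real. Suppose that there are points
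\[
a=x_0<x_1<\dots<x_n<x_{n+1}=b,\qquad n\ge1,
\]
such that on the successive intervals $(x_k,x_{k+1})$ the weight $r$ is alternately positive a.e. and negative a.e., starting with either sign. The points $x_1,\dots,x_n$ are the \emph{turning points} of $r$. This paper concerns the equation
\begin{equation}\label{eq:sp}
-f''+qf=\lambda rf\quad\text{on}\quad[a,b]
\end{equation}
with the boundary conditions
\begin{equation}\label{eq:bc}
C\begin{pmatrix}f'(a)\\-f'(b)\end{pmatrix}=D\begin{pmatrix}f(a)\\f(b)\end{pmatrix},
\end{equation}
where $C,D\in\dC^{2\times2}$, $\rank(C|D)=2$ and $CD^*=DC^*$. We call these conditions \emph{$c$-coupled} if they can be written as
\begin{equation}\label{eq:coupled}
f(b)=cf(a),\qquad f'(a)-\overline cf'(b)=df(a),
\end{equation}
with $c\in\dC\setminus\{0\}$ and $d\in\dR$. The problem has the \emph{Riesz basis property} if $L^2_{|r|}[a,b]$ has a Riesz basis made of its root functions. The answer will be expressed through the functions
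\[
I_p^+(x)=\int_p^{p+x}|r(\xi)|\,d\xi,\qquad I_p^-(x)=\int_{p-x}^p|r(\xi)|\,d\xi,
\]
considered for small $x>0$.

Beals \cite{B} proved the Riesz basis property for weights of power type, and Volkmer \cite{V} showed that it can fail. For an odd weight with a single turning point $0$ and Dirichlet conditions, Parfenov \cite{P1} proved by interpolation that it holds exactly when $I_0^+$ is positively increasing (see Definition~\ref{def:pi}). He also found a necessary condition for weights without symmetry \cite{P2}. Pyatkov \cite{Py} reduced problems with several turning points to problems with one, under additional hypotheses at the boundary. An example of Binding and \'Curgus \cite{BC} shows that some such hypothesis is needed.

\'Curgus, Fleige and Kostenko \cite[Theorem~4.10]{CFK} settled all boundary conditions \eqref{eq:bc} for weights which are locally odd-dominated at the turning points and locally odd at the boundary. Their criterion is that all $I_{x_k}^+$ be positively increasing, and $I_a^+$ as well if the boundary conditions are $c$-coupled with $|c|=1$. Their proof combines Parfenov's sufficient and necessary conditions, Pyatkov's reduction, a sufficient condition of Volkmer \cite{V}, and a theorem of \'Curgus \cite{C} on the critical point infinity.

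For one turning point there is a second approach, through Weyl functions, and it is the closest to ours. Karabash and Kostenko \cite{KK} derived a necessary inequality for these functions from the growth of the resolvent. Kostenko \cite{K1,K2} showed that it is sufficient for odd weights. \'Curgus, Derkach and Trunk \cite{CDT}, who call it the $D_\infty$-property, removed the oddness assumption. The proofs in \cite{K1,CDT} use Veseli\'c's criterion \cite{Ve} for a regular critical point, and they pass from Weyl functions to the weight by means of asymptotic results such as those of Bennewitz \cite{Bz}. In our notation, \cite[Theorem~A]{CDT} decides the question when one of $I_0^\pm$ is positively increasing and when both are slowly varying.

Here we prove the theorem of \cite{CFK} without using any of these results. From the theory of indefinite problems we take only the discreteness of the spectrum and the completeness of the root functions \cite{CL}. Both hold for every problem \eqref{eq:sp}, \eqref{eq:bc}, with or without the Riesz basis property.

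The main simplification is to work with one condition on the \emph{pair} $(I_p^+,I_p^-)$, which covers all the cases at once. In Section~\ref{sec:red}, Bessel's inequality and a partition of unity reduce the problem to local estimates. In Section~\ref{sec:one} we relate these estimates to the condition on the pair, by Green's formula in one direction and by a test function in the other. Section~\ref{sec:gen} contains the resulting criterion for arbitrary weights (Theorem~\ref{thm:gen}), and the theorem of \cite{CFK} is read off from it (Theorem~\ref{thm:main}). In particular, Parfenov's necessary condition is also sufficient, which appears to be new.

Several ideas are borrowed. Integration of the resolvent along the imaginary axis goes back to \cite{Ve}, and resolvent growth serves as a necessary condition in \cite{KK,K2}. Inequality \eqref{eq:D} below is a form of the $D_\infty$-property. The comparison with self-adjoint problems in Proposition~\ref{prop:suf} is a direct version of its sufficiency, which is due to \cite{K1,CDT}. The change of variables that turns the boundary into a turning point comes from \cite[Lemma~4.7]{CFK}.

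\section{A reduction to local estimates}\label{sec:red}

We write $H=L^2_{|r|}[a,b]$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and put $[f,g]=\int f\overline g\,r\,dx$. The unweighted $L^2$-norm is $\|\cdot\|_2$. The letter $K$ denotes positive constants which depend only on the data of the problem and may change from line to line.

\subsection{The operator and its form}
Let $Lf=(-f''+qf)/r$, defined for those $f$ which satisfy $f,f'\in AC[a,b]$, $Lf\in H$ and \eqref{eq:bc}. The following is known; see also \cite[Section~1]{CFK}.

\begin{proposition}[\'Curgus and Langer \cite{CL}]\label{prop:CL}
The spectrum of $L$ consists of isolated eigenvalues of finite algebraic multiplicity, and the root functions of $L$ span a dense subspace of $H$.
\end{proposition}

Put $\widehat f=(f(a),f(b))^T$. By the assumptions on $C$ and $D$, condition \eqref{eq:bc} says that $\widehat f=C^*\xi$ and $(f'(a),-f'(b))^T=D^*\xi$ for some $\xi\in\dC^2$. Moreover,
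\[
\gb(C^*\xi,C^*\eta):=\langle D^*\xi,C^*\eta\rangle=\langle C^*\xi,D^*\eta\rangle
\]
is a well-defined Hermitian form on $\Gamma:=\ran C^*$. If $\Gamma$ is spanned by $\zeta=(1,c)^T$ with $c\ne0$, then \eqref{eq:bc} is \eqref{eq:coupled} with $d=\gb(\zeta,\zeta)$. Otherwise $\Gamma$ is $\{0\}$, a coordinate axis or $\dC^2$, and \eqref{eq:bc} is not $c$-coupled for any $c$.

Let $V=\{v\in H^1(a,b):\widehat v\in\Gamma\}$, with the $H^1$-norm $\|\cdot\|_V$, and let
\[
\gt(u,v)=\int_a^b(u'\overline{v'}+qu\overline v)\,dx+\gb(\widehat u,\widehat v).
\]
This is a bounded Hermitian form on $V$, and integration by parts gives
\begin{equation}\label{eq:form}
[Lu,v]=\gt(u,v),\qquad u\in\dom L,\ v\in V.
\end{equation}
The embedding $V\to C[a,b]$ is compact, and $C[a,b]\to H$ is bounded and injective. Hence $\|v\|_\infty\le\varepsilon\|v\|_V+K_\varepsilon\|v\|$ for each $\varepsilon>0$. Since $\|v\|_V^2\le\gt(v,v)+K\|v\|_\infty^2$, we obtain
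\begin{equation}\label{eq:gar}
\|v\|_V^2\le2\gt(v,v)+K\|v\|^2,\qquad v\in V.
\end{equation}

\subsection{Root functions}
The next lemma is standard. It isolates the finitely many eigenvalues at which $\gt$ fails to be positive.

\begin{lemma}\label{lem:root}
There are a finite sum $N$ of root subspaces of $L$ and eigenfunctions $e_j$, with real eigenvalues $\lambda_j\ne0$, such that each remaining root subspace is spanned by some of the $e_j$ and
\begin{equation}\label{eq:orth}
[e_j,e_k]=\delta_{jk}\sgn\lambda_j,\qquad [g,e_j]=0\quad(g\in N).
\end{equation}
Every bounded antilinear functional $\Lambda$ on $V$ satisfies
\begin{equation}\label{eq:BV}
\sum_j|\lambda_j|^{-1}|\Lambda(e_j)|^2\le K\|\Lambda\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $R_\lambda$ be the root subspace at $\lambda$. By \eqref{eq:form}, $L$ is symmetric for $[\cdot,\cdot]$, so the spaces $R_\lambda+R_{\overline\lambda}$, $\im\lambda\ge0$, are mutually orthogonal for both $[\cdot,\cdot]$ and $\gt$. By \eqref{eq:gar} and the compactness of $V\to H$, a subspace on which $\gt\le0$ has finite dimension. Thus $\gt$ is positive definite on all but finitely many of these spaces. Let $N$ be the sum of the exceptional ones. On each of the others $L$ is self-adjoint for the inner product $\gt$, and we choose there a basis of eigenfunctions with $\gt(e_j,e_k)=|\lambda_j|\delta_{jk}$. Here $\lambda_j\ne0$ by \eqref{eq:form}, and \eqref{eq:orth} follows.

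We claim that $\|v\|_V^2\le K\gt(v,v)$ on the span of the $e_j$. Otherwise this span contains a sequence with $\|v_m\|_V=1$ and $\gt(v_m,v_m)\to0$. A subsequence converges in $H$ to some $v$, and $v\ne0$ by \eqref{eq:gar}. The Cauchy--Schwarz inequality for $\gt$ gives $\lambda_j[e_j,v]=\lim\gt(e_j,v_m)=0$. Also $[g,v]=0$ for $g\in N$. This contradicts the completeness of the root functions. Now \eqref{eq:BV} is Bessel's inequality for the $\gt$-orthonormal system $|\lambda_j|^{-1/2}e_j$.
\end{proof}

\subsection{Local problems}
Let $U$ be a closed subspace of $H^1(a,b)$ on which $\|v'\|_2$ is an equivalent norm, and let $\omega$ be one of the weights $r$, $|r|$, $-|r|$. For $f\in H$ and $y>0$ the Lax--Milgram lemma gives a unique $u_y\in U$, depending continuously on $y$, with
\begin{equation}\label{eq:loc}
\int u_y'\overline{v'}\,dx-\I y\int u_y\overline v\,\omega\,dx=\int f\overline v\,\omega\,dx,\qquad v\in U.
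\end{equation}
We call this \emph{problem $(U,\omega)$}. It satisfies the \emph{energy estimate} if
\[
\int_0^\infty\|u_y'\|_2^2\,dy\le K\|f\|^2,\qquad f\in H.
\]

\begin{lemma}\label{lem:def}
The problems $(U,\pm|r|)$ satisfy the energy estimate.
\end{lemma}

\begin{proof}
Since $U\to H$ is compact, $U$ has a basis $(g_j)$ which is orthogonal for $\int u'\overline{v'}\,dx$ and orthonormal in $H$. Put $\mu_j=\|g_j'\|_2^2$. Expanding $u_y$ in this basis, we find
\[
\int_0^\infty\|u_y'\|_2^2\,dy=\sum_j|(f,g_j)|^2\int_0^\infty\frac{\mu_j\,dy}{\mu_j^2+y^2}\le\frac\pi2\|f\|^2.\qedhere
\]
\end{proof}

We cover $[a,b]$ by the sets
\[
\Omega_0=[a,x_1)\cup(x_n,b],\qquad\Omega_k=(x_{k-1},x_{k+1}),\quad 1\le k\le n,
\]
and put $U_k=\{v\in V:v=0\text{ outside }\Omega_k\}$. Each function in $U_k$ has a zero, so $\|v'\|_2$ is an equivalent norm on $U_k$. For $k\ge1$ we have $U_k=H^1_0(\Omega_k)$.

\subsection{The reduction}

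\begin{proposition}\label{prop:red}
\begin{enumerate}
\item[(i)] If the problems $(U_k,r)$, $0\le k\le n$, satisfy the energy estimate, then \eqref{eq:sp}, \eqref{eq:bc} has the Riesz basis property.
\item[(ii)] If \eqref{eq:sp}, \eqref{eq:bc} has the Riesz basis property, then there is $y_0$ such that for every $y\ge y_0$ and $f\in H$ some $u\in V$ satisfies
\begin{equation}\label{eq:approx}
\|u\|+y^{-1/2}\|u'\|_2\le K\|f\|,\qquad
\bigl|[f+\I u,v]\bigr|\le Ky^{-1/2}\|f\|\,\|v'\|_2
\end{equation}
for all $v\in U_k$, $0\le k\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose real Lipschitz functions $\chi_0,\dots,\chi_n$ with sum $1$ such that $\chi_k=0$ outside $\Omega_k$. Then $\chi_0(a)=\chi_0(b)=1$, and multiplication by $\chi_k$ maps $V$ boundedly into $U_k$. Fix $f\in H$, let $u_{k,y}$ solve problem $(U_k,r)$, and put
\[
\Lambda_y(v)=\sum_k\int u_{k,y}'\,\overline{(\chi_kv)'}\,dx,\qquad h_y=\sum_k\chi_ku_{k,y}\in V.
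\]
Take $v=\chi_ke_j$ in \eqref{eq:loc} and sum over $k$. By \eqref{eq:form},
\[
[f,e_j]=\Lambda_y(e_j)-\I y[h_y,e_j]=\Lambda_y(e_j)-\frac{\I y}{\lambda_j}\,\gt(h_y,e_j).
\]
The Cauchy--Schwarz inequality and \eqref{eq:BV} therefore give
\[
\sum_j\frac{|\lambda_j|}{\lambda_j^2+y^2}\bigl|[f,e_j]\bigr|^2
\le\sum_j\frac{|\Lambda_y(e_j)|^2+|\gt(h_y,e_j)|^2}{|\lambda_j|}
\le K\sum_k\|u_{k,y}'\|_2^2.
\]
Integration over $y>0$ yields
\begin{equation}\label{eq:BH}
\sum_j\bigl|[f,e_j]\bigr|^2\le K\|f\|^2,\qquad f\in H.
\end{equation}
By duality, $\|\sum a_je_j\|^2\le K\sum|a_j|^2$ for finite sums. On the other hand, if $f=f_0+\sum a_je_j$ with $f_0\in N$, then $\sum|a_j|^2\le K\|f\|^2$ by \eqref{eq:orth} and \eqref{eq:BH}. Hence $\|f\|^2$ is comparable to $\|f_0\|^2+\sum|a_j|^2$. Such $f$ are dense in $H$, so the $e_j$ together with a basis of root functions of $N$ form a Riesz basis.

(ii) All nonreal eigenvalues of $L$ are eigenvalues of $L|_N$, so $(L-\I y)^{-1}$ exists for large $y$. On $N$ its norm is $O(1/y)$. In a Riesz basis of root functions, each element outside $N$ is an eigenfunction with a real eigenvalue, and $(L-\I y)^{-1}$ multiplies it by a number of modulus at most $1/y$. Thus $\|(L-\I y)^{-1}\|\le K/y$ for large $y$.

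Put $u=y(L-\I y)^{-1}f$. Then $\|u\|\le K\|f\|$, and \eqref{eq:form} reads
\[
\gt(u,v)=y[f+\I u,v],\qquad v\in V.
\]
Taking $v=u$ and using \eqref{eq:gar}, we get $\|u\|_V\le Ky^{1/2}\|f\|$. Since $\gt$ is bounded on $V$, both inequalities in \eqref{eq:approx} follow.
\end{proof}

\section{The estimates at one turning point}\label{sec:one}

In this section the interval is $(\alpha,\beta)$ with $\alpha<0<\beta$, and $0$ is the only turning point of $r$. We put $U=H_0^1(\alpha,\beta)$ and $I^\pm=I_0^\pm$.

\subsection{Positively increasing pairs}

\begin{definition}\label{def:pi}
Let $F$ and $G$ be positive nondecreasing functions on some interval $(0,\delta)$ which tend to $0$ at $0$. We call $(F,G)$ a \emph{positively increasing pair} if, for some $t\in(0,1)$,
\begin{equation}\label{eq:pair}
\limsup_{x\searrow0}\frac{\min\{F(tx),G(tx)\}}{\max\{F(x),G(x)\}}<1.
\end{equation}
For $G=F$ this is the usual definition of a \emph{positively increasing function} $F$.
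\end{definition}

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item[(i)] Whether $(F,G)$ is a positively increasing pair is unaffected by replacing $G(x)$ with $G(\kappa x)$, $\kappa>0$.
\item[(ii)] Let $G(x)/F(x)\to\gamma\in(0,\infty)$ as $x\searrow0$. Then $(F,G)$ is a positively increasing pair if and only if $\gamma\ne1$ or $F$ is positively increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $M=\max\{\kappa,1/\kappa\}$. The quotient in \eqref{eq:pair} for the new pair, taken at $t/M^2$ and $Mx$, is at most the quotient for the old pair at $t$ and $x$. For the converse use $1/\kappa$.

(ii) The quotient equals $(\min\{\gamma,1/\gamma\}+o(1))F(tx)/F(x)$.
\end{proof}

\begin{remark}\label{rem:P}
With $I=I^++I^-$, Parfenov's necessary condition (see \cite{P2} and \cite[Theorem~3.1(ii)]{CFK}) asks that, for some $t$,
\[
\frac{I^+(tx)I^-(tx)}{I(tx)^2}\cdot\frac{I(tx)}{I(x)}
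\]
stay below a constant smaller than $1/4$. This product tends to $1/4$ along a sequence exactly when the four numbers $I^\pm(tx)$, $I^\pm(x)$ are asymptotically equal. So \eqref{eq:pair} for $(I^+,I^-)$ is a restatement of his condition.
\end{remark}

\subsection{Sufficiency}
On each of $(\alpha,0)$ and $(0,\beta)$ the weight has one sign, so the Dirichlet eigenvalues there are real. Hence for $y>0$ there is a unique $\psi=\psi_y\in U$ with
\[
\psi(0)=1,\qquad-\psi''=\I yr\psi\quad\text{on $(\alpha,0)$ and on $(0,\beta)$}.
\]
Put
\[
E=\|\psi'\|_2^2,\qquad P_+=y\int_0^\beta|\psi|^2|r|\,dx,\qquad P_-=y\int_\alpha^0|\psi|^2|r|\,dx,
\]
and $P=P_++P_-$.

\begin{lemma}\label{lem:D}
If $(I^+,I^-)$ is a positively increasing pair, then
\begin{equation}\label{eq:D}
P\le K\bigl(E+|P_+-P_-|\bigr),\qquad y>0.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise $E/P\to0$ and $P_\pm/P\to1/2$ along some sequence of values of $y$. All limits below refer to this sequence. From $\psi(0)=1$ and $\psi(\beta)=0$ we get $E\ge1/\beta$, so $P\to\infty$.

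Fix $\tau>0$ and put $s=\tau/P$. Uniformly for $0<x<s$,
\[
|\psi(x)-1|\le(sE)^{1/2}\to0.
\]
Multiply the equation by $\overline\psi$, integrate over $(x,\beta)$ and take imaginary parts. Far enough along the sequence this gives
\[
y\int_s^\beta|\psi|^2|r|\,d\xi\le y\int_x^\beta|\psi|^2|r|\,d\xi
=\bigl|\im\bigl(\psi'(x)\overline{\psi(x)}\bigr)\bigr|\le2|\psi'(x)|.
\]
The mean of the right side over $0<x<s$ is at most $2(E/s)^{1/2}=o(P)$. Therefore $P_+=(1+o(1))\,yI^+(s)+o(P)$. The same argument applies on $(\alpha,0)$, and so
\[
I^\pm(\tau/P)=(1+o(1))\frac{P}{2y}\qquad\text{for each }\tau>0.
\]
Taking $\tau=t$ and $\tau=1$ contradicts \eqref{eq:pair} at $x=1/P$.
\end{proof}

\begin{proposition}\label{prop:suf}
If $(I^+,I^-)$ is a positively increasing pair, then problem $(U,r)$ satisfies the energy estimate.
\end{proposition}

\begin{proof}
By linearity and reflection we may assume that $f=0$ on $(\alpha,0)$. Let $\sigma$ be the sign of $r$ on $(0,\beta)$, and put $\omega=\sigma|r|$ and $U^0=\{v\in U:v(0)=0\}$. For $y>0$ let $u$, $w$ and $z$ solve the problems $(U,r)$, $(U,\omega)$ and $(U^0,\omega)$, respectively.

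The last problem splits at $0$, so $z=0$ on $(\alpha,0)$. Let $\varphi$ be equal to $\psi$ on $[0,\beta)$, where $\omega=r$, and to $\overline\psi$ on $(\alpha,0)$, where $\omega=-r$. Away from $0$ the functions $u-z$ and $w-z$ solve the homogeneous equations with weights $r$ and $\omega$. Hence
\[
u=z+u(0)\psi,\qquad w=z+w(0)\varphi.
\]
Insert these expressions in \eqref{eq:loc}, with $v=\psi$ for $u$ and $v=\varphi$ for $w$. The terms containing $f$ or $z$ are integrals over $(0,\beta)$, so they are the same in both equations. The remaining terms must then agree:
\[
u(0)\bigl(E-\I\sigma(P_+-P_-)\bigr)=w(0)\bigl(E-\I\sigma(P_++P_-)\bigr).
\]
By Lemma~\ref{lem:D}, $|u(0)|\le K|w(0)|$. Since $|\psi'|=|\varphi'|$, it follows that
\[
\|u'-z'\|_2\le K\|w'-z'\|_2.
\]
Both $w$ and $z$ obey the energy estimate by Lemma~\ref{lem:def}, and hence so does $u$.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{prop:nec}
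Suppose that for every $y\ge y_0$ and $f\in L^2_{|r|}(\alpha,\beta)$ some $u\in H^1(\alpha,\beta)$ satisfies \eqref{eq:approx} for all $v\in U$. Then $(I^+,I^-)$ is a positively increasing pair.
\end{proposition}

\begin{proof}
Assume the contrary, and let $\varepsilon>0$ be small. Since \eqref{eq:pair} fails for $t=\varepsilon^4$, there is $\ell\in(0,\varepsilon)$ such that, with $s=\varepsilon^4\ell$ and $m=\max\{I^+(\ell),I^-(\ell)\}$,
\begin{equation}\label{eq:mass}
(1-\varepsilon^2)m\le I^\pm(s)\le I^\pm(\ell)\le m.
\end{equation}
Let $f$ be the indicator function of $(0,s)$. Let $v\in U$ equal $1$ on $[-s,s]$, vanish outside $(-\ell,\ell)$ and be linear on the two intervals in between. Then $\|f\|^2\le m$ and $\|v'\|_2^2\le4/\ell$.

Take $y=(\varepsilon^2\ell m)^{-1}$, which exceeds $y_0$ for small $\varepsilon$. By \eqref{eq:approx},
\[
\|u\|\le Km^{1/2},\qquad
\max_{|x|\le s}|u(x)-u(0)|\le s^{1/2}\|u'\|_2\le K\varepsilon,
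\]
and $|[f+\I u,v]|\le K\varepsilon m$. The first two bounds and \eqref{eq:mass} imply $|u(0)|\le K$. Now write
\[
[u,v]=u(0)\int_{-s}^sr\,dx+\int_{-s}^s\bigl(u-u(0)\bigr)r\,dx+\int_{s<|x|<\ell}uv\,r\,dx.
\]
By \eqref{eq:mass} the three terms are bounded in modulus by $K\varepsilon^2m$, $K\varepsilon m$ and $\|u\|(2\varepsilon^2m)^{1/2}$, respectively. Consequently
\[
(1-\varepsilon^2)m\le I^+(s)=\bigl|[f,v]\bigr|\le K\varepsilon m,
\]
which is impossible for small $\varepsilon$.
\end{proof}

\section{Several turning points and self-adjoint boundary conditions}\label{sec:gen}

\subsection{A criterion for arbitrary weights}
We return to the setting of the Introduction.

\begin{theorem}\label{thm:gen}
Problem \eqref{eq:sp}, \eqref{eq:bc} has the Riesz basis property if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] $(I_{x_k}^+,I_{x_k}^-)$ is a positively increasing pair for $1\le k\le n$.
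\item[(b)] If $n$ is odd and the boundary conditions are $c$-coupled, then $(I_a^+,|c|^2I_b^-)$ is a positively increasing pair.
\end{enumerate}
\end{theorem}

\begin{proof}
For $1\le k\le n$, a translation brings $\Omega_k$ and $U_k$ into the setting of Section~\ref{sec:one}. So (a) implies the energy estimate for $(U_k,r)$, by Proposition~\ref{prop:suf}. Conversely, the Riesz basis property implies (a): apply Proposition~\ref{prop:red}(ii) to functions $f$ vanishing outside $\Omega_k$, restrict $u$ to $\Omega_k$, and use Proposition~\ref{prop:nec}.

It remains to consider $k=0$. If $n$ is even, then $r$ has one sign on $\Omega_0$. If the boundary conditions are not $c$-coupled for any $c$, then $\Gamma$ is $\{0\}$, a coordinate axis or $\dC^2$. Problem $(U_0,r)$ then splits into a problem on $[a,x_1)$ and a problem on $(x_n,b]$, each with a weight of one sign. In both cases the energy estimate holds by Lemma~\ref{lem:def}.

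Finally, let $n$ be odd and let the boundary conditions be $c$-coupled. Put $\alpha=(x_n-b)/|c|^2$ and $\beta=x_1-a$. For a function $v$ on $\Omega_0$ define
\begin{align*}
\widetilde v(x)&=v(a+x),&\widetilde r(x)&=r(a+x),&&0\le x<\beta,\\
\widetilde v(x)&=c^{-1}v(b+|c|^2x),&\widetilde r(x)&=|c|^4r(b+|c|^2x),&&\alpha<x<0.
\end{align*}
This substitution preserves the integrals of $u'\overline{v'}$, $u\overline v\,r$ and $u\overline v\,|r|$ over $\Omega_0$. Since $V$ is defined by $v(b)=cv(a)$, it maps $V$ into $H^1(\alpha,\beta)$ and $U_0$ onto $H_0^1(\alpha,\beta)$. As $n$ is odd, $\widetilde r$ has exactly one turning point, namely $0$, and the associated pair is
\[
\bigl(I_a^+(x),\ |c|^2I_b^-(|c|^2x)\bigr).
\]
By Lemma~\ref{lem:pair}(i) this pair is positively increasing exactly when (b) holds. As in the first paragraph, (b) implies the energy estimate for $(U_0,r)$, and the Riesz basis property implies (b).

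Thus (a) and (b) are necessary, and together they give the energy estimate for every $k$. By Proposition~\ref{prop:red}(i) they are sufficient.
\end{proof}

\subsection{Locally odd-dominated weights}
The hypotheses of \cite[Definition~4.4]{CFK} can be stated as follows. The weight $r$ is \emph{locally odd-dominated} at a turning point $p$ if
\begin{equation}\label{eq:od}
\int_0^x|r(p+\xi)+r(p-\xi)|\,d\xi=o\bigl(I_p^+(x)+I_p^-(x)\bigr),\qquad x\searrow0.
\end{equation}
It is \emph{locally odd at the boundary} if $r(a+x)=-r(b-x)$ for almost all sufficiently small $x>0$.

\begin{theorem}[\'Curgus, Fleige and Kostenko]\label{thm:main}
Let $n$ be odd, and let $r$ be locally odd at the boundary and locally odd-dominated at $x_1,\dots,x_n$.
\begin{enumerate}
\item[(i)] Suppose that \eqref{eq:bc} cannot be written as \eqref{eq:coupled} with $|c|=1$. Then problem \eqref{eq:sp}, \eqref{eq:bc} has the Riesz basis property if and only if $I_{x_1}^+,\dots,I_{x_n}^+$ are positively increasing.
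\item[(ii)] Suppose that \eqref{eq:bc} can be written as \eqref{eq:coupled} with $|c|=1$. Then the problem has the Riesz basis property if and only if $I_{x_1}^+,\dots,I_{x_n}^+$ and $I_a^+$ (equivalently, $I_b^-$) are positively increasing.
\end{enumerate}
\end{theorem}

\begin{proof}
The left side of \eqref{eq:od} is at least $|I_p^+(x)-I_p^-(x)|$, so $I_{x_k}^-/I_{x_k}^+\to1$ for each $k$. By Lemma~\ref{lem:pair}(ii), condition (a) of Theorem~\ref{thm:gen} says that all $I_{x_k}^+$ are positively increasing. Moreover, $I_b^-=I_a^+$ near $0$. By the same lemma with $\gamma=|c|^2$, the pair in (b) is positively increasing if and only if $|c|\ne1$ or $I_a^+$ is positively increasing.
\end{proof}

We end with an example in which the exceptional value of $|c|$ is arbitrary. For $\gamma=1$ the weight is that of \cite[Example~4.12(ii)]{CFK}.

\begin{example}
Let $\gamma>0$ and $h(x)=x^{-1}(1-\log x)^{-2}$. On $[-1,1]$ put $r(x)=h(1-x)$ for $x>0$ and $r(x)=-\gamma h(1+x)$ for $x<0$. At the turning point, $I_0^+(x)\sim x$ and $I_0^-(x)\sim\gamma x$, so condition (a) holds. At the boundary,
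\[
I_{-1}^+(x)=\gamma I_1^-(x)=\frac{\gamma}{1-\log x},
\]
and this function is not positively increasing. By Theorem~\ref{thm:gen} and Lemma~\ref{lem:pair}(ii), the Riesz basis property fails exactly for the $c$-coupled boundary conditions with $|c|^2=\gamma$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B} R.~Beals, \emph{Indefinite Sturm-Liouville problems and half-range completeness}, J. Differential Equations \textbf{56} (1985), 391--407.

\bibitem{Bz} C.~Bennewitz, \emph{Spectral asymptotics for Sturm-Liouville equations}, Proc. London Math. Soc. (3) \textbf{59} (1989), 294--338.

\bibitem{BC} P.~Binding and B.~\'Curgus, \emph{A counterexample in Sturm-Liouville completeness theory}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{134} (2004), 241--248.

\bibitem{C} B.~\'Curgus, \emph{On the regularity of the critical point infinity of definitizable operators}, Integral Equations Operator Theory \textbf{8} (1985), 462--488.

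\bibitem{CDT} B.~\'Curgus, V.~Derkach and C.~Trunk, \emph{Indefinite Sturm-Liouville operators in polar form}, Integral Equations Operator Theory \textbf{96} (2024), article 2; arXiv:2101.00104.

\bibitem{CFK} B.~\'Curgus, A.~Fleige and A.~Kostenko, \emph{The Riesz basis property of an indefinite Sturm-Liouville problem with non-separated boundary conditions}, Integral Equations Operator Theory \textbf{77} (2013), 533--557; arXiv:1306.1329.

\bibitem{CL} B.~\'Curgus and H.~Langer, \emph{A Krein space approach to symmetric ordinary differential operators with an indefinite weight function}, J. Differential Equations \textbf{79} (1989), 31--61.

\bibitem{KK} I.~M.~Karabash and A.~S.~Kostenko, \emph{Indefinite Sturm-Liouville operators with the singular critical point zero}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{138} (2008), 801--820.

\bibitem{K1} A.~Kostenko, \emph{The similarity problem for indefinite Sturm-Liouville operators and the HELP inequality}, Adv. Math. \textbf{246} (2013), 368--413; arXiv:1207.2586.

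\bibitem{K2} A.~Kostenko, \emph{On a necessary aspect for the Riesz basis property for indefinite Sturm-Liouville problems}, Math. Nachr. \textbf{287} (2014), 1710--1732; arXiv:1202.2444.

\bibitem{P1} A.~I.~Parfenov, \emph{On an embedding criterion for interpolation spaces and application to indefinite spectral problems}, Siberian Math. J. \textbf{44} (2003), 638--644.

\bibitem{P2} A.~I.~Parfenov, \emph{The \'Curgus condition in indefinite Sturm-Liouville problems} (Russian), Mat. Tr. \textbf{7} (2004), no.~1, 153--188.

\bibitem{Py} S.~G.~Pyatkov, \emph{Some properties of eigenfunctions and associated functions of indefinite Sturm-Liouville problems}, in: Nonclassical Problems of Mathematical Physics, Sobolev Institute of Mathematics, Novosibirsk, 2005, 240--251.

\bibitem{Ve} K.~Veseli\'c, \emph{On spectral properties of a class of $J$-selfadjoint operators. I}, Glasnik Mat. Ser. III \textbf{7} (1972), 229--248.

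\bibitem{V} H.~Volkmer, \emph{Sturm-Liouville problems with indefinite weights and Everitt's inequality}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996), 1097--1112.

\end{thebibliography}

\end{document}
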